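\documentclass[12pt,twoside,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Bernstein}{Bernstein's theorem}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\hb}{\mathfrak{h}^{\ell}_{b,\alpha}}
\newcommand{\ff}{\mathfrak{f}^{\infty,\ell}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Small Hankel operators via exponentials]
{Small Hankel operators on generalized Fock spaces via exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cascante, F\`abrega, Pascuas and
Pel\'aez describing the bounded and the compact small Hankel operators on the
Fock spaces with weight $e^{-\alpha|z|^{2\ell}}$. The Bergman kernel is a
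positive mixture of ordinary exponentials, so the test functions of the
Gaussian case serve for every real $\ell\ge1$. Necessity and sufficiency then
follow, for all exponents $p$, from a bound for one power series with positive
coefficients.
\end{abstract}
\maketitle

\section{Introduction}

Fix real numbers $\alpha>0$ and $\ell\ge1$, and let $\nu$ be area measure on
$\C$. For $1\le p\le\infty$, the space $L^{p,\ell}_\alpha$ is defined by the
norm
\[
\|f\|_{L^{p,\ell}_\alpha}:=\bigl\|f(z)e^{-\alpha|z|^{2\ell}/2}\bigr\|_{L^p(\nu)},
\]
and its entire functions form the generalized Fock space $F^{p,\ell}_\alpha$.
The little Fock space $\ff_\alpha$ is the closed subspace of
$F^{\infty,\ell}_\alpha$ on which $f(z)e^{-\alpha|z|^{2\ell}/2}\to0$ as
$|z|\to\infty$. We write $P^\ell_\alpha$ for the Bergman projection of
$L^{2,\ell}_\alpha$ onto $F^{2,\ell}_\alpha$, regarded as an integral operator.

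This note concerns the small Hankel operators
\[
\hb(f):=\overline{P^\ell_\alpha(b\overline f)}.
\]
Their theory for $\ell=1$ is due to Janson, Peetre and Rochberg \cite{JPR}; see
also \cite{Zhu}. Cascante, F\`abrega, Pascuas and Pel\'aez \cite{CFPP} found the
criteria for boundedness and compactness when $\ell$ is any positive integer.
The first three of these authors then treated real $\ell\ge1$, both on
Fock--Sobolev spaces over $\C^n$ \cite{CFP20} and with additional weights
\cite{CFP23}, and Bommier-Hato \cite{BH} treated operator-valued symbols. Our
purpose is to give a simpler proof of the criteria of \cite{CFPP}.

As in that paper, the symbol is taken from
\[
H^{\infty,\ell}_\alpha:=\bigl\{b\text{ entire}:\
|b(z)|=O\bigl((1+|z|)^{2\ell-2}e^{\alpha|z|^{2\ell}/2}\bigr)\bigr\},
\]
and $\hb$ is initially defined on the algebra
\[
E:=\bigl\{f\text{ entire}:\ |f(z)|=O\bigl(e^{\beta|z|^\ell}\bigr)
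\text{ for some }\beta>0\bigr\}.
\]
Let $X$ be either $F^{p,\ell}_\alpha$ with $1\le p<\infty$, or $\ff_\alpha$. We
call $\hb$ bounded (compact) on $X$ if it extends from the dense subspace $E$ to
a bounded (compact) operator from $X$ to $\overline X$. We prove the following
two statements.

\begin{thm}\label{thm:bounded}
Let $b\in H^{\infty,\ell}_\alpha$. The operator $\hb$ is bounded on $X$ exactly
when $b\in F^{\infty,\ell}_{\alpha/2}$, and then
\[
\frac1{4A}\,\|b\|_{F^{\infty,\ell}_{\alpha/2}}
\le\|\hb\|_{X\to\overline X}
\le 4A\,\|b\|_{F^{\infty,\ell}_{\alpha/2}},
\]
where $A$ depends only on $\ell$.
\end{thm}

\begin{thm}\label{thm:compact}
Let $b\in H^{\infty,\ell}_\alpha$. The operator $\hb$ is compact on $X$ exactly
when $b\in\ff_{\alpha/2}$.
\end{thm}

For $\ell=1$ the Bergman kernel is a constant times the square of an
exponential, and the necessity follows by testing on that exponential
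\cite{JPR}. For $\ell>1$ the kernel is a Mittag-Leffler function. It is split
into a product of two factors in \cite{CFPP}, and into a finite sum of products
in \cite{CFP20}. One then needs the asymptotic expansion of the Mittag-Leffler
function in sectors of the plane, and estimates for the $L^p$ and $L^{p'}$ norms
of the factors, precise enough for the polynomial corrections to cancel. The
boundedness of the Bergman projection and the duality of the Fock spaces are
further inputs. The approach of \cite{BH} uses the same expansion together with
Laplace's method.

We keep the exponentials as test functions. With $\alpha=1$ and
$e_\zeta(w):=e^{\overline\zeta w/2}$, the kernel can be written as
\[
K_z=\int_0^\infty e_{xz}^2\,d\mu(x),\qquad\text{with $\mu$ a positive measure.}
\]
Convexity of $|w|^{2\ell}$ gives
$\|e_\zeta\|_p\|e_\zeta\|_{p'}\le4\|e_\zeta\|_2^2$ for the weighted norms, so
$p$ disappears without any of these norms being computed. What remains is
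$\int\|e_{xz}\|_2^2\,d\mu(x)$, an explicit power series in $|z|^2$ with positive
coefficients. The same series bounds the Bergman projection, and therefore
gives the sufficiency too. Neither the asymptotic expansion nor a duality
theorem is needed, and we quote only textbook results.

The positive representation of the Mittag-Leffler function is due to Pollard
\cite{Pollard}, and the convexity inequality is a known property of log-concave
functions \cite[Theorem IV.1]{BM}. Both have short proofs, which we include. Our
contribution is their application to Hankel operators, which we have not seen
elsewhere. Two standard steps are taken as in \cite{CFPP}: the replacement of
$b$ by a bounded symbol, and the approximation by polynomial symbols. We do not
treat the separate Hilbert--Schmidt criterion of that paper.

Section~\ref{sec:prelim} contains the representation of the kernel and the
bound for the series. Theorems~\ref{thm:bounded} and~\ref{thm:compact} are
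deduced in Sections~\ref{sec:bounded} and~\ref{sec:compact}.

\subsection{Notations}
We set $p=\infty$ when $X$ is the little Fock space, and $1/p+1/p'=1$. The
Taylor coefficients of an entire function $g$ are $g_m$. Constants implied by
$\lesssim$ and $\simeq$ depend only on $\ell$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Properties of the Fock spaces}
The substitution $f\mapsto f(\alpha^{-1/(2\ell)}\,\cdot\,)$ preserves $E$, turns
$P^\ell_\alpha$ into $P^\ell_1$, and maps each space with parameter $\alpha$ or
$\alpha/2$ onto the one with parameter $1$ or $1/2$. It multiplies the $p$-norms
by a constant, equal to $1$ if $p=\infty$. Hence we assume from now on that
$\alpha=1$. We abbreviate $P=P^\ell_1$,
$\mathfrak h_b=\mathfrak h^\ell_{b,1}$,
$\|\cdot\|_p=\|\cdot\|_{L^{p,\ell}_1}$ and
\[
\langle f,g\rangle:=\int_\C f\,\overline g\,e^{-|w|^{2\ell}}\,d\nu(w),
\qquad
s_m:=\|w^m\|_2^2=\frac\pi\ell\,\Gamma\Bigl(\frac{m+1}\ell\Bigr).
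\]
Rotations form a strongly continuous group of isometries of $X$, so the Fej\'er
means of any $f\in X$ converge to $f$. Thus the polynomials, and with them $E$,
are dense in $X$.

Let $\D$ be the class of measurable $\psi$ such that
$\psi(w)e^{\beta|w|^\ell-|w|^{2\ell}}$ is integrable for every $\beta>0$. It
contains $H^{\infty,\ell}_1$ and every $L^{p,\ell}_1$, and
$\psi\overline f\in\D$ whenever $\psi\in\D$ and $f\in E$. For $g\in E$, Cauchy's
inequalities give
$\sum|g_m|r^m\le2\max_{|w|=2r}|g(w)|=O(e^{\beta r^\ell})$ for some $\beta$. By
dominated convergence,
\begin{equation}\label{eq:moments}
\langle\psi,g\rangle=\sum_{m\ge0}\overline{g_m}\,\langle\psi,w^m\rangle
\qquad(\psi\in\D,\ g\in E).
\end{equation}
Also, polar coordinates show that
\begin{equation}\label{eq:entire}
\langle u,w^m\rangle=u_ms_m\qquad(u\in\D\text{ entire}).
\end{equation}

\subsection{The Bergman kernel}
The monomials are an orthogonal basis of $F^{2,\ell}_1$, so its reproducing
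kernel is
\[
K_z(w)=M(\overline zw),\qquad M(\lambda):=\sum_{m\ge0}\frac{\lambda^m}{s_m}.
\]
By Stirling's formula $m^{1/\ell}s_m^{-1/m}$ is bounded. The coefficient formula
for the type of an entire function then gives $M\in E$, and so $K_z\in E$.

The function $\pi M$ is the derivative of the Mittag-Leffler function
$E_{1/\ell}$, and Lemma~\ref{lem:mixture} below is a form of Pollard's theorem.
We derive it in the usual way (compare \cite[Chapter XIII]{Feller}) from the
following classical fact.

\begin{Bernstein}[{\cite[Chapter IV, \S12]{Widder}}]
If $u$ is continuous on $[0,\infty)$, smooth on $(0,\infty)$, and
$(-1)^ku^{(k)}\ge0$ there for all $k\ge0$, then $u$ is the Laplace transform of
a finite positive measure on $[0,\infty)$.
\end{Bernstein}

\begin{lem}\label{lem:mixture}
There is a finite positive measure $\mu$ on $(0,\infty)$ such that
\[
M(\lambda)=\int_0^\infty e^{x\lambda}\,d\mu(x)\qquad(\lambda\in\C).
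\]
In particular, $|M(\lambda)|\le M(\Re\lambda)$.
\end{lem}

\begin{proof}
The function $u(t)=e^{-t^{1/\ell}}$ satisfies $-u'=\ell^{-1}t^{1/\ell-1}u$. As
$\ell\ge1$, Leibniz's rule and induction give $(-1)^ku^{(k)}\ge0$. Hence
$u(t)=\int e^{-tr}\,d\sigma(r)$ with $\sigma$ positive, and $\sigma(\{0\})=0$
because $u(t)\to0$ as $t\to\infty$. For $a=(m+1)/\ell$, Tonelli's theorem gives
\[
\Gamma(a)\int_0^\infty r^{-a}\,d\sigma(r)
=\int_0^\infty t^{a-1}e^{-t^{1/\ell}}\,dt=\ell\,m!\,.
\]
Let $\mu$ be the image of $\pi^{-1}r^{-1/\ell}\,d\sigma(r)$ under
$r\mapsto x=r^{-1/\ell}$. The last identity says that
$\int x^m\,d\mu(x)=m!/s_m$. Multiply by $\lambda^m/m!$ and sum over $m$; the sum
and the integral commute since $M(|\lambda|)<\infty$.
\end{proof}

The next lemma is our only growth computation.

\begin{lem}\label{lem:series}
There is a constant $A$, depending only on $\ell$, such that
\[
I(z):=\int_\C M\bigl(\Re(\overline zw)\bigr)\,e^{-|w|^{2\ell}}\,d\nu(w)
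\le A\,e^{|z|^{2\ell}/4}\qquad(z\in\C).
\]
\end{lem}

\begin{proof}
Since $M\in E$, we may integrate term by term. Odd powers of the cosine have
mean zero, and its $2m$-th power has mean $4^{-m}\binom{2m}m$. Therefore
\[
I(z)=\sum_{m\ge0}a_m|z|^{2m},\qquad
a_m:=4^{-m}\binom{2m}m\frac{s_m}{s_{2m}}.
\]
Put $t=|z|^{2\ell}/4$. The finitely many terms with $m<\ell$ are
$\lesssim e^t$. For $m\ge\ell$ write $y=m/\ell=n+\theta$, with $n$ an integer
and $0\le\theta<1$. Stirling's formula, in the form
$\Gamma(x+c)\simeq x^{c-1/2}(x/e)^x$ for $x\ge1$ and $0\le c\le2$, gives
\[
a_m\simeq\frac1{\sqrt y}\,\frac{\Gamma(y+1/\ell)}{\Gamma(2y+1/\ell)}
\simeq\frac1{\sqrt y}\Bigl(\frac e{4y}\Bigr)^y
\simeq\frac{4^{-y}}{\Gamma(y+1)}
\simeq\frac{4^{-y}}{n!\,(n+1)^\theta}.
\]
As $|z|^{2m}=(4t)^y$, it follows that
\[
a_m|z|^{2m}\lesssim\frac{t^n}{n!}\Bigl(\frac t{n+1}\Bigr)^\theta
\le\frac{t^n}{n!}+\frac{t^{n+1}}{(n+1)!}.
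\]
Each $n$ comes from at most $\ell+1$ values of $m$, so $I(z)\lesssim e^t$.
\end{proof}

\subsection{The Bergman projection and the small Hankel operator}
For $\psi\in\D$, formula \eqref{eq:moments} shows that
\[
P\psi(z)=\langle\psi,K_z\rangle
=\sum_{m\ge0}\frac{\langle\psi,w^m\rangle}{s_m}\,z^m\qquad(z\in\C).
\]
Thus $P\psi$ is entire. By \eqref{eq:entire}, $Pb=b$ for
$b\in H^{\infty,\ell}_1$. If $P\psi\in\D$, then \eqref{eq:entire} also gives
$\langle P\psi,w^m\rangle=\langle\psi,w^m\rangle$ for all $m$. Taking
$\psi=b\overline f$ and using \eqref{eq:moments}, we obtain
\begin{equation}\label{eq:form}
\langle\overline{\mathfrak h_bf},g\rangle=\langle b,fg\rangle
\qquad\text{whenever $f,g\in E$ and $\overline{\mathfrak h_bf}\in X$.}
\end{equation}

The boundedness of $P$ is known \cite{BEY}. Here it is immediate from the two
lemmas.

\begin{prop}\label{prop:projection}
For $1\le p\le\infty$ and $\psi\in L^{p,\ell}_1$ we have
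$\|P\psi\|_p\le2A\|\psi\|_p$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:mixture}, the substitution $w=2^{1/(2\ell)}v$ and
Lemma~\ref{lem:series},
\[
\int_\C|K_z(w)|\,e^{-|w|^{2\ell}/2}\,d\nu(w)
\le2^{1/\ell}I\bigl(2^{1/(2\ell)}z\bigr)\le2A\,e^{|z|^{2\ell}/2}.
\]
So the symmetric kernel $|K_z(w)|e^{-|z|^{2\ell}/2-|w|^{2\ell}/2}$ has integral
at most $2A$ in each variable. By Schur's test it defines an operator of norm at
most $2A$ on $L^p(\nu)$, which proves the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:bounded}}\label{sec:bounded}

\subsection{Proof of the sufficiency}
Let $b\in F^{\infty,\ell}_{1/2}$ and put
\[
\varphi(w):=2^{1/\ell}\,b(2^{1/\ell}w)\,e^{-|w|^{2\ell}},
\qquad\text{so that}\qquad|\varphi|\le2\|b\|_{F^{\infty,\ell}_{1/2}}.
\]
In polar coordinates,
\[
\langle\varphi,w^m\rangle
=2^{(m+1)/\ell}\,b_m\int_\C|w|^{2m}e^{-2|w|^{2\ell}}\,d\nu(w)
=b_ms_m=\langle b,w^m\rangle.
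\]
For $f\in E$, formula \eqref{eq:moments} now gives
$\langle b,fK_z\rangle=\langle\varphi,fK_z\rangle$, that is,
$\overline{\mathfrak h_bf}=P(\varphi\overline f)$. By
Proposition~\ref{prop:projection},
\[
\|\mathfrak h_bf\|_p\le4A\,\|b\|_{F^{\infty,\ell}_{1/2}}\|f\|_p
\qquad(1\le p\le\infty).
\]

When $X=\ff_1$ we must also check that $P(\varphi\overline f)\in\ff_1$. Let
$\psi_R$ equal $\varphi\overline f$ on $|w|\le R$ and zero elsewhere. Then
$|P\psi_R(z)|=O(M(R|z|))$, so $P\psi_R\in E\subset\ff_1$. Since $f\in E$, we
have $\|\psi_R-\varphi\overline f\|_\infty\to0$ as $R\to\infty$. Hence
$P\psi_R\to P(\varphi\overline f)$ in $F^{\infty,\ell}_1$, and the limit lies in
the closed subspace $\ff_1$.\qed

\subsection{Proof of the necessity}
The exponentials $e_\zeta(w)=e^{\overline\zeta w/2}$ belong to $E$, because
$\ell\ge1$. For them H\"older's inequality can be reversed.

\begin{lem}\label{lem:convex}
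For $\zeta\in\C$ and $1\le p\le\infty$ we have
$\|e_\zeta\|_p\|e_\zeta\|_{p'}\le4\|e_\zeta\|_2^2$.
\end{lem}

\begin{proof}
The function $G(w)=|e_\zeta(w)|e^{-|w|^{2\ell}/2}$ attains its maximum at some
point $w_0$, and $\log G$ is concave. Thus
\[
G(w)\,G(w_0)\le G\Bigl(\frac{w+w_0}2\Bigr)^2.
\]
Integration in $w$ gives
$\|e_\zeta\|_1\|e_\zeta\|_\infty\le4\|e_\zeta\|_2^2$. Now apply
$\|e_\zeta\|_q\le\|e_\zeta\|_1^{1/q}\|e_\zeta\|_\infty^{1-1/q}$ with $q=p$ and
$q=p'$.
\end{proof}

\begin{proof}[Proof of the necessity]
Let $b\in H^{\infty,\ell}_1$. By Lemma~\ref{lem:mixture},
\[
\int_0^\infty e_{xz}(w)^2\,d\mu(x)=K_z(w),\qquad
\int_0^\infty|e_{xz}(w)|^2\,d\mu(x)=M\bigl(\Re(\overline zw)\bigr).
\]
Recall that $b(z)=\langle b,K_z\rangle$. Since $b\in\D$ and $M\in E$, Fubini's
theorem applies and yields
\begin{equation}\label{eq:key}
b(z)=\int_0^\infty\langle b,e_{xz}^2\rangle\,d\mu(x),\qquad
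I(z)=\int_0^\infty\|e_{xz}\|_2^2\,d\mu(x).
\end{equation}
If $\mathfrak h_b$ is bounded on $X$, then \eqref{eq:form}, H\"older's
inequality and Lemma~\ref{lem:convex} compare the two integrands:
\[
|\langle b,e_\zeta^2\rangle|
=|\langle\overline{\mathfrak h_be_\zeta},e_\zeta\rangle|
\le\|\mathfrak h_b\|\,\|e_\zeta\|_p\|e_\zeta\|_{p'}
\le4\|\mathfrak h_b\|\,\|e_\zeta\|_2^2.
\]
As $\mu$ is positive, Lemma~\ref{lem:series} gives
\[
|b(z)|\le4\|\mathfrak h_b\|\,I(z)
\le4A\,\|\mathfrak h_b\|\,e^{|z|^{2\ell}/4}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:compact}}\label{sec:compact}

If $q$ is a polynomial of degree $N$, then $\langle q\overline f,w^m\rangle=0$
for $f\in E$ and $m>N$, so $\mathfrak h_q$ has finite rank. Any
$b\in\ff_{1/2}$ is a limit of polynomials in $F^{\infty,\ell}_{1/2}$. By
Theorem~\ref{thm:bounded}, $\mathfrak h_b$ is then a norm limit of finite rank
operators, and so it is compact.

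Conversely, suppose that $\mathfrak h_b$ is compact on $X$. The functionals
\[
L_\zeta(u):=\langle u,e_\zeta\rangle/\|e_\zeta\|_{p'}
\]
have norm at most $1$ on $X$. We have
$\langle w^m,e_\zeta\rangle=s_m(\zeta/2)^m/m!$, whereas
$\|e_\zeta\|_{p'}\gtrsim e^{|\zeta|/2}$, as one sees by restricting to the disc
of radius $1$ about $2\zeta/|\zeta|$. Thus $L_\zeta\to0$ on polynomials as
$|\zeta|\to\infty$. By density and equicontinuity, $L_\zeta\to0$ uniformly on
compact subsets of $X$.

The functions $u_\zeta:=\overline{\mathfrak h_be_\zeta}/\|e_\zeta\|_p$ all lie
in one compact subset of $X$. Hence, by \eqref{eq:form} and
Lemma~\ref{lem:convex},
\[
|\langle b,e_\zeta^2\rangle|\le4\,|L_\zeta(u_\zeta)|\,\|e_\zeta\|_2^2
=o\bigl(\|e_\zeta\|_2^2\bigr)\qquad(|\zeta|\to\infty).
\]
The left side is locally bounded in $\zeta$. So for every $\varepsilon>0$ there
is $C_\varepsilon$ such that
$|\langle b,e_\zeta^2\rangle|\le\varepsilon\|e_\zeta\|_2^2+C_\varepsilon$ for
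all $\zeta\in\C$. Inserting this in \eqref{eq:key}, we get
\[
|b(z)|\le\varepsilon A\,e^{|z|^{2\ell}/4}+C_\varepsilon M(0)\qquad(z\in\C).
\]
Since $\varepsilon$ is arbitrary, $b\in\ff_{1/2}$.\qed

\end{document}
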